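\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\Pp}{{\mathfrak P}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\rr}{{\mathfrak r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
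\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{notationassumption}[theorem]{Notation and Assumptions}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Diophantine Definition of $\Z$ in Big Subrings of Extensions of Degree 2 of Totally Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shlapentokh's theorem that every extension $G$ of degree 2 of a totally real number field
has a subring over which $\Z$ is Diophantine and whose inverted primes have density greater than
$1-1/[G:\Q]-\varepsilon$. A single construction, made of a group of units and two divisibility conditions, leads
both from $G$ to the totally real field and from there to $\Q$. Since it does not involve the degree of the field, it
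also applies to infinite abelian extensions with finitely many ramified primes.
\end{abstract}
\maketitle

\section{\bf Introduction}
Hilbert's Tenth Problem asked for a procedure deciding which polynomial equations are solvable in integers. Davis,
Putnam, Robinson and Matiyasevich showed that no such procedure exists (see \cite{Da}). Their theorem carries over
to any recursive ring of characteristic 0 in which $\Z$ can be described by equations in the following sense.

\begin{definition}
A subset $D$ of a ring $R$ is \emph{Diophantine over $R$} if there is a finite system of polynomial equations over
$R$, in variables $x,x_1,\ldots,x_n$, such that $D$ is the set of values of $x$ in the solutions of the system in
$R$. (For a domain whose fraction field is not algebraically closed, one equation always suffices.)
\end{definition}

Denef and Lipshitz used Pell equations to show that $\Z$ is Diophantine over the rings of integers of totally real
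number fields and of their quadratic extensions (\cite{DL}, \cite{De}). Shlapentokh went on to study the rings
\[
O_{A,\calV}=\{x\in A: \ord_{\pp}x\geq 0 \mbox{ for all } \pp\notin\calV\},
\]
where $\calV$ is a set of primes of a number field $A$. Such a ring is called ``small'' or ``big'' according as
$\calV$ is finite or infinite. She defined $\Z$ in big subrings of totally real fields other than $\Q$ and of CM
fields (\cite{Sh97}, \cite{Sh00}, \cite{Sh02}), and then, in \cite{Sh07}, in big subrings of all quadratic
extensions of totally real number fields. The last paper also treats infinite abelian extensions.

Much of the later work uses elliptic curves and abelian varieties. A variety keeping its positive rank in an
extension yields Diophantine definitions (\cite{Sh08}, \cite{Sh09}, \cite{MRS}; see \cite{Po25} for a short account
over rings of integers), and such varieties were constructed in \cite{KP} and \cite{ABHS}. In two recent preprints,
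Bhargava and Burungale define $\Z$ in $\Q$ and in every totally real number field, and in every number field under
the $abc$ conjecture (\cite{BB1}, \cite{BB2}). These results reach further than those considered here, but rest on
Selmer groups, additive combinatorics or modularity.

Our purpose is to prove the main theorem of \cite{Sh07} briefly, from classical algebraic number theory and without
quoting any definability result. We prove it in the sharper form \cite[Theorem 8.6]{Sh07}.

\begin{thmA}
Let $G$ be an extension of degree 2 of a totally real number field, let $M$ be its Galois closure over $\Q$, and let
$\varepsilon>0$. There is a recursive set $\calV$ of primes of $G$, of natural density greater than
$1-1/[M:\Q]-\varepsilon\geq 1-1/[G:\Q]-\varepsilon$, such that $\Z$ is Diophantine over $O_{G,\calV}$.
\end{thmA}

With little extra work we also obtain the two other theorems announced in the introduction of \cite{Sh07}, in the
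following form.

\begin{thmB}
Let $A_\infty$ be an abelian extension of $\Q$ in which only finitely many primes ramify, and let $A\subseteq
A_\infty$ be a number field. Then $\Z$ is Diophantine over the integral closure of $O_{A,\calV}$ in $A_\infty$
\begin{enumerate}
\item for every finite non-empty set $\calV$ of primes of $A$;
\item for some set $\calV$ of natural density greater than $1-1/[A:\Q]-\varepsilon$, if $A\neq\Q$ and
$\varepsilon>0$.
\end{enumerate}
\end{thmB}

\begin{thmC}
Let $\Pp$ be a prime of an algebraic extension $L$ of $\Q$. Suppose that its ramification index over $\Q$ is finite
and that its residue field has an extension of prime degree $q$. Let $M\subseteq L$ be a number field and let $\pp$
be its prime below $\Pp$. Then some set $\calX$, Diophantine over $L$, contains all elements of $M$ integral at
$\pp$ and consists of elements integral at $\Pp$. If $L/M$ is normal, $\calX$ can be chosen to consist of elements
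integral at every prime above $\pp$.
\end{thmC}

Theorem B(2) does not need the hypothesis of \cite{Sh07} that 2 be finitely ramified. The existence of an infinite
$\calV$ is stated there without excluding $A=\Q$, but the proof goes through \cite[Theorem 11.8]{Sh07}, which does
exclude it. Our elementary argument does not cover that case either; Remark \ref{rem:Q} completes it using
\cite{BB1}.

Several ingredients below are inherited. The congruence $(u^n-1)/(u-1)\equiv n \bmod (u-1)$ has been used in this
subject from the start. Adjoining a square root with signs opposite to those of a given one is the idea of
\cite{DL}. From Shlapentokh's papers we take the auxiliary cyclic fields, the polynomial without roots modulo the
inverted primes, the use of non-split primes to descend in a totally real field, and the removal of one prime from
each set of conjugates. Our units solve her pairs of norm equations. Section \ref{sec:int} adapts the reduced trace
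method of Poonen \cite{Po09} and Dittmann \cite{Di}.

The simplification comes from two observations.
\begin{itemize}
\item If each place where a number $\eta$ has absolute value different from 1, and each conjugate of such a place,
is fixed by one of three commuting automorphisms $\sigma,\iota,\tau$, then $\eta^{(1-\sigma)(1-\iota)(1-\tau)}$ is a
root of unity. This replaces the computations of unit ranks. It treats archimedean and non-archimedean places
alike, so that the quadratic step and the totally real step become the same proposition.
\item If a polynomial $P$ with negative real roots is evaluated at a \emph{square} $y$, then $P(y)P(\sigma y)$ bounds
$(y-\sigma y)^2$ at each relevant place separately. This replaces the estimates of numerators and denominators of
norms, the real inequalities, and the families of translates of \cite[\S\S6--8]{Sh07}. Compare also the bounds in
\cite[\S3]{Sh09} and \cite[\S3]{Po25}.
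\end{itemize}

\section{\bf Preliminary Results.}
In this section we fix our language and record how to pass between a ring, its fraction field and a finite
extension.

\begin{notation}\mbox{}
\begin{itemize}
\item Global fields and their algebraic extensions are subfields of a fixed algebraic closure of $\Q$. A
\emph{place} of such a field is an absolute value extending the usual or a $p$-adic absolute value of $\Q$. The
non-archimedean places are its \emph{primes}.
\item A \emph{pair} $(L,R)$ consists of such a field $L$ and the integral closure $R$ in $L$ of a ring
$O_{A,\calV}$, where $A\subseteq L$ is a number field. We require at least two rational primes to be non-units of
$R$. The primes above $\calV$ are called \emph{inverted}. For an extension $N$ of $L$, we write $R_N$ for the
integral closure of $R$ in $N$.
\item A subset of $L^n$ is \emph{$R$-Diophantine} if it is a projection of the solution set of a finite system of
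polynomial equations over $L$, in which some variables range over $L$ and the others over $R$. Such sets are closed
under finite intersections, and the condition $x\neq0$ is expressed by $xx'=1$.
\item The pair $(L,R)$ \emph{descends} to a subfield $F$ if such a system defines a set $D$ with $\Q\subseteq
D\subseteq F$, and the solutions witnessing $\Q\subseteq D$ can all be taken in one number field. (The last clause
matters only in Section \ref{sec:ab}.)
\end{itemize}
\end{notation}

\begin{lemma}\label{le:formal}
Let $(L,R)$ be a pair.
\begin{enumerate}
\item Every $R$-Diophantine subset of $R$ is Diophantine over $R$.
\item Let $N/L$ be finite, and identify $N$ with $L^n$ by a basis containing $1$. Then the $R_N$-Diophantine sets
and the graphs of the automorphisms of $N/L$ are $R$-Diophantine.
\item Suppose an $R$-Diophantine set lies between $\Q$ and a subfield $F$. Then for every number field $F_0\subseteq
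F$ some $R$-Diophantine set lies between $F_0$ and $F$. In particular, if $F$ is a number field, then $F$ and all
$(R\cap F)$-Diophantine sets are $R$-Diophantine.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use a device from \cite{DL}. Let $p_1\neq p_2$ be rational primes which are not units of $R$. Then $x\in R$
is non-zero if and only if it divides $(p_1y-1)(p_2z-1)$ for some $y,z\in R$. Indeed, this product never vanishes.
Conversely, a non-zero $x$ divides a positive integer, which by the Chinese Remainder Theorem divides the product for
suitable $y,z\in\Z$. Now write the $L$-variables as fractions and clear denominators.

(2) The ring operations and the automorphisms are polynomial in the coordinates. An element of $N$ is in $R_N$
exactly when its characteristic polynomial over $L$ has coefficients in $R$.

(3) If $D$ is the given set and $\omega_1,\ldots,\omega_n$ is a basis of $F_0/\Q$, take $D\omega_1+\cdots+D\omega_n$.
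\end{proof}

Besides weak approximation and the Chebotarev Density Theorem for natural density, we use two classical facts.
\begin{itemize}
\item (Kronecker) An algebraic number of absolute value 1 at every place is a root of unity.
\item (Dirichlet) Let $\calT$ be a finite set of places of a number field, including the archimedean ones. Up to a
scalar, the product formula is the only real linear relation among the functions $\log|\cdot|_w$, $w\in\calT$, on
the group of $\calT$-units.
\end{itemize}

\section{\bf Integrality at a Prime.}\label{sec:int}
For Theorem A we need this section only to define $\Z$ in a small subring of $\Q$, a fact going back to J. Robinson
\cite{Ro}. The general case is no longer.

We use the Albert--Brauer--Hasse--Noether theory (see \cite[Chapters 13, 17, 18]{Pi}). Given distinct primes
$\pp,\qq$ of a number field $M$ and a prime number $q$, there is a central division algebra of degree $q$ over $M$
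with invariants $1/q$ at $\pp$, $-1/q$ at $\qq$, and $0$ elsewhere. Extension of scalars multiplies the invariants by
the local degrees, and an extension of $M$ of degree $q$ which kills all the invariants embeds in the algebra.

\begin{proposition}\label{prop:int}
Let $L$ be an algebraic extension of a number field $M$, let $\pp$ be a prime of $M$, and let $q$ be a prime number.
There is a set $\calX$, Diophantine over $L$, with the following properties.
\begin{itemize}
\item Every element of $M$ integral at $\pp$ is in $\calX$.
\item The elements of $\calX$ are integral at every prime $\Pp$ of $L$ above $\pp$ which, in each finite
subextension of $L/M$, is unramified over $M$ and of relative degree prime to $q$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose two further primes $\qq_1,\qq_2$ of $M$, and $b\in M$ of order 1 at $\pp,\qq_1,\qq_2$. Let $\Delta_i$ be the
algebra attached above to $\pp$ and $\qq_i$, and put
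\[
\calX_i=\{\Trd(z)/b: z\in\Delta_i\otimes_ML,\ \Nrd(z)=b\},\qquad \calX=\calX_1+\calX_2.
\]
The reduced trace and norm are polynomials in the coordinates of $z$, so $\calX$ is Diophantine.

If $x\in M$ is integral at $\pp$ and $\qq_i$, then $T^q-bxT^{q-1}+(-1)^qb$ is Eisenstein at both primes. The field it
defines therefore embeds in $\Delta_i$, giving an element of reduced trace $bx$ and reduced norm $b$. Hence
$x\in\calX_i$. By weak approximation, any element of $M$ integral at $\pp$ is a sum $x_1+x_2$ with $x_i$ integral at
$\pp$ and $\qq_i$. This proves the first property.

For the second, let $z$ have reduced norm $b$ and coordinates in a finite subextension $M'/M$. Over the completion of
$M'$ at $\Pp$, the algebra $\Delta_i$ is still a division algebra. So the roots of the reduced characteristic
polynomial of $z$ are conjugate over this completion and have the same order. This order is positive, since their
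product is $b$. Thus $\Trd(z)$ has positive order, while $b$ is a uniformizer.
\end{proof}

Taking $L=M$ and intersecting over finitely many primes, we get the following.

\begin{corollary}\label{cor:small}
If $M$ is a number field and $\calV$ is finite, then the ring of integers $O_M$ is $O_{M,\calV}$-Diophantine.
\end{corollary}

\begin{proof}[Proof of Theorem C]
As the residue field of $\Pp$ has an extension of degree $q$, the exponent of $q$ in the degrees of its finite
subfields is bounded. Choose a number field $M'$ between $M$ and $L$ in which both this exponent and the ramification
index of $\Pp$ reach their maximum. Apply Proposition \ref{prop:int} to $M'$ and its prime below $\Pp$. If $L/M$ is
normal, take $M'/M$ normal. All primes of $L$ above $\pp$ are conjugate to $\Pp$, so they satisfy the same conditions
over $M'$. Now intersect the sets attached to the primes of $M'$ above $\pp$.
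\end{proof}

\section{\bf Bounds and Congruences.}
Here we show that a Diophantine group of units fixed by the automorphisms of $L/F$ is enough to descend from $L$ to
$F$.

\begin{notationassumption}\label{not:main}
The following will be used in the rest of the paper.
\begin{itemize}
\item Let $\ell$ be an odd prime and let $\calS$ be a finite non-empty set of rational primes.
\item Let $E_1,E_2$ be cyclic extensions of $\Q$ of degree $\ell$ such that the primes of $\calS$ are inert in $E_1$
and split in $E_2$ (Lemma \ref{le:cyclic}). These fields are distinct and totally real.
\item Choose an algebraic integer of $E_1$ generating the residue field at each $p\in\calS$, and subtract a large
rational integer to make it totally negative. Let $P\in\Z[X]$ be the minimal polynomial of the result. It has $\ell$
simple negative roots and is irreducible modulo each $p\in\calS$.
\item Let $\calW$ consist of $\calS$ and of those primes inert in $E_2$ modulo which $P$ is irreducible. All primes
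of $\calW$ are inert in $E_1$. Up to a finite set, $\calW$ is the set of primes inert in both $E_1$ and $E_2$.
\item Let $\calO$ be the ring of all algebraic numbers which are integral at the primes not above $\calW$. It is
stable under conjugation over $\Q$.
\item Fix $c>0$ such that
\begin{equation}\label{eq:c}
P(y)\geq c(1+y)^2 \mbox{ for real } y\geq0,\qquad |P(y)|\geq c\,|\im y| \mbox{ for } y\in\C.
\end{equation}
(For the first inequality, note that $P$ is monic of degree at least 2 and positive on $[0,\infty)$. For the second,
expand $1/P$ in partial fractions.) Fix a prime number $k\notin\calW$ with $kc>2$.
\item Call a pair $(L,R)$ \emph{admissible} if $R\subseteq\calO$, only finitely many rational primes ramify in $L$,
and the Galois closure over $\Q$ of each number field in $L$ has degree prime to $\ell$. Then $[LE_i:L]=\ell$, and no
residue field of $L$ contains an extension of degree $\ell$ of its prime field.
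\end{itemize}
In this section and the next, $(L,R)$ is admissible, $F$ is a totally real subfield of $L$, the extension $L/F$ is
Galois, and \emph{either $L$ is totally real or $[L:F]=2$}.
\end{notationassumption}

\begin{lemma}\label{le:bound}
Let $y$ be a square in $L$, let $\sigma\in\Gal(L/F)$, and put $y'=\sigma y$. Then $P(y)P(y')\neq0$. If
\[
z=\frac{(y-y')^2}{k^2P(y)P(y')}
\]
belongs to $\calO$, then $y=y'$.
\end{lemma}
\begin{proof}
Let $v$ be a prime of $L$ above $\calW$. Since $P$ has no root in the residue field of $v$, we have
$|P(y)|_v=\max(1,|y|_v)^\ell$, and likewise for $y'$. Thus $P(y)P(y')\neq0$ and $|z|_v\leq1$. If $z\in\calO$, it
follows that $z$ is an algebraic integer.

We may assume $\sigma\neq1$. Embed $L$ in $\C$ in any way. If the embedding is real, then $y,y'\geq0$, so
$|y-y'|\leq(1+y)(1+y')$. If it is not real, then $[L:F]=2$ and $\sigma$ is complex conjugation, so
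$|y-y'|^2=4|\im y|\,|\im y'|$. In both cases \eqref{eq:c} gives $|z|\leq4/(kc)^2<1$. Hence the norm of $z$ is a
rational integer of absolute value less than 1, and $z=0$.
\end{proof}

\begin{lemma}\label{le:cong}
Let $N/L$ be finite and let $\Gamma\subseteq R_N^*$ be an $R$-Diophantine subgroup with an element $\gamma$ of
infinite order, the powers of $\gamma$ having witnesses in one number field. Suppose every $\sigma\in\Gal(L/F)$
extends to an automorphism of $N$ fixing $\Gamma$ pointwise. Then $(L,R)$ descends to $F$.
\end{lemma}
\begin{proof}
Let $X$ be the set of $x\in R$ for which there exist $u,t\in\Gamma$, $u\neq1$, such that
\begin{equation}\label{eq:def}
kP(x^2)\ \big|\ u-1\qquad\mbox{and}\qquad (u-1)^2\ \big|\ t-1-x^2(u-1)\qquad\mbox{in } R_N.
\end{equation}
This set is $R$-Diophantine by Lemma \ref{le:formal}(2).

Let $x\in\Z$. The ring $R_N\cap\Q(\gamma)$ is finite modulo the positive integer $kP(x^2)$, so some positive power
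$u$ of $\gamma$ satisfies the first condition. By the binomial theorem, $t=u^{x^2}$ satisfies the second. Thus
$\Z\subseteq X$. Here $u$, $t$ and the two quotients lie in $\Q(\gamma)$, so all witnesses lie in one number field.

Now let $x\in X$ and $\sigma\in\Gal(L/F)$, and put $y=x^2$, $y'=\sigma y$. The numbers
\[
\frac{u-1}{kP(y)}\qquad\mbox{and}\qquad\frac{t-1}{(u-1)^2}-\frac{y}{u-1}
\]
are in $\calO$, and so are their images under $\sigma$, which are obtained by replacing $y$ with $y'$. Subtracting
the second number from its image, we get $(y-y')/(u-1)\in\calO$. Therefore
\[
z=\left(\frac{y-y'}{u-1}\right)^2\cdot\frac{u-1}{kP(y)}\cdot\frac{u-1}{kP(y')}\in\calO,
\]
and $y=y'$ by Lemma \ref{le:bound}. So $x^2\in F$.

Since $2x=(x+1)^2-x^2-1$, the set $\{x\in X:x+1\in X\}$ lies between $\Z$ and $F$. The quotients of its elements form
the required set $D$.
\end{proof}

\section{\bf Units and Three Commuting Automorphisms.}
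The next proposition produces the group $\Gamma$. Every descent in this paper is an instance of it.

\begin{proposition}\label{prop:main}
Let $E$ be $E_1$ or $E_2$. Let $r\geq5$ be a prime unramified in $LE$, and let $d\in F$ be such that $d/r$ is a unit
at the primes above $r$. Assume that each place $v$ of $F$ which is archimedean or lies above $\calW$ satisfies one of
the following conditions.
\begin{enumerate}
\item[(a)] $v$ lies above a rational prime inert in $E$.
\item[(b)] No place of $L$ above $v$ splits in $L(\sqrt d)$.
\item[(c)] $v$ has only one extension to $L$ and splits completely in $FE(\sqrt d)$.
\end{enumerate}
Assume also that some place $v_0$ satisfying \textup{(c)} is archimedean or extends to an inverted prime of $L$. Then
$(L,R)$ descends to $F$.
\end{proposition}
\begin{proof}
Put $F'=FE(\sqrt d)$ and $N=LF'$. The extension $N/LE$ is ramified above $r$, so $N/L$ is cyclic of degree $2\ell$.
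Let $\iota,\tau\in\Gal(N/L)$ have orders $2$ and $\ell$. The fields $L$ and $F'$ are linearly disjoint over $F$.
Hence each $\sigma\in\Gal(L/F)$ extends to an automorphism of $N/F'$, again written $\sigma$, which commutes with
$\iota$ and $\tau$. Define
\[
g(\eta)=\eta^{(1-\iota)(1-\tau)}=\frac{\eta\cdot\iota\tau(\eta)}{\iota(\eta)\cdot\tau(\eta)},\qquad
\Gamma=\{g(\eta)^2:\eta\in R_N^*\}.
\]
By Lemma \ref{le:formal}(2), $\Gamma$ is an $R$-Diophantine subgroup of $R_N^*$, and the powers of $g(\eta)^2$ are
witnessed by the powers of $\eta$. We check the remaining hypotheses of Lemma \ref{le:cong}.

\emph{Step 1: every place $w$ of $N$ which is archimedean or lies above $\calW$ is fixed by $\tau$, by $\iota$, or by
all the $\sigma$.} Let $v$ be the place of $F$ below $w$. In case (a), with $v$ above $p$, the residue field of $w$
contains $\F_{p^\ell}$ and that of $w|_L$ does not. So the decomposition group of $w$ in $\Gal(N/L)$ has order
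divisible by $\ell$ and contains $\tau$. In case (b) this group has even order and contains $\iota$. In case (c), $v$
has at most $[N:L]=2\ell$ extensions to $N$, and already has $2\ell$ extensions to $F'$. So $w$ is the only place
above $w|_{F'}$ and is fixed by $\Gal(N/F')$. We also see that in case (c) the group $\Gal(N/L)$ permutes the places
above $v$ freely.

\emph{Step 2: every $\sigma$ fixes $\Gamma$ pointwise.} Let $\eta\in R_N^*$ and put
\[
\zeta=g(\eta)/\sigma g(\eta)=\eta^{(1-\sigma)(1-\iota)(1-\tau)}.
\]
For each $\rho\in\{\sigma,\iota,\tau\}$ we can write $\zeta$ in the form $\beta/\rho\beta$, so $|\zeta|_w=1$ whenever
$\rho$ fixes $w$. This covers the places of Step 1. At the other places $|\zeta|_w=1$ because $\zeta$ is a unit of
$\calO$. By Kronecker's theorem $\zeta$ is a root of unity.

A prime $\rr$ of $N$ above $r$ has ramification index $2<r-1$ over $\Q$. So the roots of unity in $N$ have order
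prime to $r$, and are distinct modulo $\rr$. As $\iota$ is in the inertia group of $\rr$, it fixes all of them. But
$\iota\zeta=\zeta^{-1}$, since $\zeta$ has the form $\beta/\iota\beta$. Thus $\zeta^2=1$, that is, $\sigma$ fixes
$g(\eta)^2$.

\emph{Step 3: $\Gamma$ has an element of infinite order.} Let $w$ be a place of $N$ above $v_0$. By Step 1, the four
absolute values of $\eta$ on the right side of
\begin{equation}\label{eq:log}
\log|g(\eta)|_w=\log|\eta|_w+\log|\iota\tau\eta|_w-\log|\iota\eta|_w-\log|\tau\eta|_w
\end{equation}
come from four distinct places. They remain distinct on some number field $N_0\subseteq N$ containing the field $A$
used to define $R$. Let $\calT$ consist of these four places of $N_0$ and the archimedean ones. By the assumption on
$v_0$, all $\calT$-units are in $R_N^*$. The right side of \eqref{eq:log} has coefficients of both signs, so it is
not a multiple of the product formula. By Dirichlet's theorem it is non-zero for some $\calT$-unit $\eta$, and then
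$g(\eta)^2$ has infinite order.
\end{proof}

\section{\bf Diophantine Definability in Big Subrings of Number Fields.}
We now make two choices of $d$. In the first, $v_0$ is archimedean; in the second, it lies above $\calS$.

\begin{corollary}\label{cor:two}
Let $(G,R)$ be admissible, where $G=K(\sqrt a)$, $a\in K$, the field $K$ is totally real, possibly of infinite degree,
and $G$ is not totally real. Then $(G,R)$ descends to $K$.
\end{corollary}
\begin{proof}
Choose a prime $r\geq5$, unramified in $GE_1$, such that $a$ is a unit at the primes above $r$. Apply Proposition
\ref{prop:main} with $E=E_1$ and $d=-ra$. The primes above $\calW$ satisfy (a). The real places of $K$ where $a>0$
satisfy (b). Those where $a<0$ satisfy (c), and there is at least one of these.
\end{proof}

\begin{corollary}\label{cor:real}
Let $(L,R)$ be admissible, where $L$ is a totally real number field, Galois over $\Q$. Suppose that the primes of
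$\calS$ are unramified in $L$ and invertible in $R$, and that the decomposition groups of the primes above $\calS$
generate $\Gal(L/\Q)$. Then $\Q$ is $R$-Diophantine.
\end{corollary}
\begin{proof}
Let $\Pp$ be a prime of $L$ above $\calS$, let $F$ be its decomposition field, and let $\pp$ be the prime of $F$
below $\Pp$. Then $\Pp$ is the only prime of $L$ above $\pp$. Choose a prime $r\geq5$ outside $\calS$ and unramified
in $LE_2$. By weak approximation there is a totally negative $d\in F$ which is a square in $F_\pp$ and has order 1 at
all the other primes of $F$ above $\calS\cup\{r\}$.

Apply Proposition \ref{prop:main} with $E=E_2$. The primes above $\calW\setminus\calS$ satisfy (a). The real places
and the primes above $\calS$ other than $\pp$ satisfy (b). Finally, $v_0=\pp$ satisfies (c). So $F$ is
$R$-Diophantine by Lemma \ref{le:formal}(3). As $\Pp$ varies, the finitely many fields $F$ intersect in $\Q$.
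\end{proof}

\begin{proof}[Proof of Theorem A]
Let $K$ be the largest totally real subfield of $G$, so that $[G:K]\leq2$, and let $L\subseteq M$ be its Galois
closure. By Chebotarev's theorem there is a finite non-empty set $\calS$ of primes unramified in $M$ such that the
decomposition groups above $\calS$ generate $\Gal(L/\Q)$. Let $\ell>[M:\Q]$ be a prime, and form $\calW$ as in
\ref{not:main}. From the set of all primes of $G$ above $\calW$ discard, for each $p\in\calW\setminus\calS$, one
prime of largest residue degree above $p$, breaking ties by a fixed computable ordering. The remaining set $\calV$ is
recursive. Put $R=O_{G,\calV}$. Then $(G,R)$ is admissible and
\[
R\cap\Q=O_{\Q,\calS}.
\]

The field $K$ is $R$-Diophantine: either $K=G$, or Corollary \ref{cor:two} and Lemma \ref{le:formal}(3) apply.
Corollary \ref{cor:real} applies to $L$ and the integral closure of $R\cap K$ in $L$. By Lemma \ref{le:formal}(2) it
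follows that $\Q$ is $(R\cap K)$-Diophantine, and hence $R$-Diophantine. Corollary \ref{cor:small} now shows that
$\Z$ is $R$-Diophantine. By Lemma \ref{le:formal}(1), it is Diophantine over $R$.

It remains to find the density of $\calV$. Only primes of residue degree 1 count, and finitely many may be ignored.
The field $E_1E_2$ has group $(\Z/\ell)^2$ and is linearly disjoint from $M$. A prime of $G$ of degree 1 lies above
$\calW$ exactly when it is inert in $GE_1$ and in $GE_2$, and such primes have density $(1-1/\ell)^2$. The prime
discarded above $p$ has degree 1 exactly when $p$ splits completely in $G$, or equivalently in $M$. These $p\in\calW$
have density $(1-1/\ell)^2/[M:\Q]$, and each accounts for one discarded prime, of norm $p$. Since the prime counting
functions of $G$ and $\Q$ are asymptotic, $\calV$ has natural density
\[
\left(1-\frac1\ell\right)^2\left(1-\frac1{[M:\Q]}\right).
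\]
Taking $\ell>2/\varepsilon$ completes the proof.
\end{proof}

\section{\bf Infinite Abelian Extensions.}\label{sec:ab}
Proposition \ref{prop:main} and Corollary \ref{cor:two} already allow fields of infinite degree. What remains is to
find primes satisfying (c) and to join the two descents.

\begin{notationassumption}
We add the following to \ref{not:main}.
\begin{itemize}
\item Let $A\subseteq A_\infty$ be as in Theorem B, and let $K$ be the largest totally real subfield of $A_\infty$.
\item Let $n$ be the product of the primes ramified in $A_\infty$. By the Kronecker--Weber Theorem, $A_\infty$ is
contained in the field $\Q(\mu_{n^\infty})$ generated by the roots of unity of order dividing a power of $n$.
\item Assume that $\ell$ exceeds all prime factors of $n$. It then divides the degree of no number field in
$A_\infty$.
\item Let $\calV$ be a set of primes of $A$ above $\calW$, at least one of which lies above $\calS$. Let $R$ be the
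integral closure of $O_{A,\calV}$ in $A_\infty$. The pair $(A_\infty,R)$ is admissible.
\item Let $F\subseteq K$ be the fixed field of the intersection of the decomposition groups in $\Gal(K/\Q)$ of the
primes of $\calS$. Each prime of $F$ above $\calS$ has only one extension to $K$.
\end{itemize}
\end{notationassumption}

\begin{lemma}\label{le:open}
The decomposition group of any prime $p$ is open in $\Gal(K/\Q)$. In particular, $F$ is a number field.
\end{lemma}
\begin{proof}
It suffices to work in $\Gal(\Q(\mu_{n^\infty})/\Q)=\prod_{s\mid n}\Z_s^*$, where $s$ runs over primes. The
decomposition group is the product of $\Z_p^*$ (if $p\mid n$) with the closed subgroup generated by $p$ in the
remaining factors. Some positive power of $p$ lies in $\prod_{s\mid n,\,s\neq p}(1+2s\Z_s)\cong\prod_{s\mid n,\,s\neq
p}\Z_s$, and none of its components is trivial. As $\Z$ is dense in the last product, this power topologically
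generates an open subgroup.
\end{proof}

\begin{proposition}\label{prop:ab}
The number field $F$ is $R$-Diophantine.
\end{proposition}
\begin{proof}
Let $\calV'$ be the set of primes of $A\cap K$ below $\calV$, and let $R'$ be the integral closure of $O_{A\cap
K,\calV'}$ in $K$. Choose a prime $r\geq5$ outside $\calS$ and unramified in $KE_2$. Choose a negative $d\in\Q$ with
$\ord_rd=1$ which is a square in $\Q_p$ for all $p\in\calS$. We apply Proposition \ref{prop:main} to $(K,R')$ with
$E=E_2$. The primes above $\calW\setminus\calS$ satisfy (a), the real places satisfy (b), and the primes above
$\calS$ satisfy (c). One of the last extends to an inverted prime. Hence $(K,R')$ descends to $F$, by some system
$\Phi$. If $A_\infty=K$, then $R'=R$ and Lemma \ref{le:formal}(3) finishes the proof.

Otherwise write $A_\infty=K(\sqrt a)$. Let $K_0\subseteq K$ be a number field containing $a$ and the witnesses of
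$\Phi$ for all rational numbers, and such that $A\subseteq K_0(\sqrt a)$. By Corollary \ref{cor:two} and Lemma
\ref{le:formal}(3) there is an $R$-Diophantine set $D$ with $K_0\subseteq D\subseteq K$. We claim that the
$R$-Diophantine set
\[
B=\{y(\alpha^2-a\beta^2):\ y\in D\cap R,\ \ \alpha,\beta\in D,\ \ \alpha+\beta\sqrt a\in R\}
\]
satisfies $R'\cap K_0\subseteq B\subseteq R'$. The second inclusion holds because the elements of $R$ and their
complex conjugates are integral over $R'$. For the first, let $z\in R'\cap K_0$. Its poles lie above finitely many
primes of $\calV'$. Choose a prime of $\calV$ above each of these, and let $\pi\in O_A$ generate a high power of their
product. Then $1/\pi\in R$, and $y=z\pi\bar\pi$ is an algebraic integer of $K_0$. Writing $1/\pi=\alpha+\beta\sqrt a$
with $\alpha,\beta\in K_0$, we get $z=y(\alpha^2-a\beta^2)\in B$.

Now let the $K$-variables of $\Phi$ range over $D$ and its $R'$-variables over $B$. This creates no new solutions and
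keeps those with entries in $K_0$. So it defines an $R$-Diophantine set between $\Q$ and $F$, and Lemma
\ref{le:formal}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) Let $\calS$ be the set of rational primes below $\calV$. Then $R\cap F$ is a small ring, so $O_F$ is
$R$-Diophantine by Proposition \ref{prop:ab} and Corollary \ref{cor:small}. As in \cite{Sh07}, we finish with Denef's
theorem \cite{De} that $\Z$ is Diophantine over the ring of integers of a totally real number field.

(2) Take a prime not dividing $n$. By Lemma \ref{le:open} and Chebotarev's theorem, we can add finitely many other
such primes to obtain a set $\calS$ whose decomposition groups generate $\Gal(K/\Q)$. Take $\ell$ large and choose
$\calV$ as in the proof of Theorem A, with $A$ in place of both $G$ and $M$. As before, $\calV$ has density
$(1-1/\ell)^2(1-1/[A:\Q])$ and $R\cap\Q=O_{\Q,\calS}$. By Proposition \ref{prop:ab} the field $F$ is $R$-Diophantine.
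By Corollary \ref{cor:real}, applied to $(F,R\cap F)$, so is $\Q$. By Corollary \ref{cor:small}, so is $\Z$.

In both cases Lemma \ref{le:formal}(1) gives a Diophantine definition over $R$.
\end{proof}

\begin{remark}\label{rem:Q}
If $A=\Q$, take $\calS$ as in (2) and $\calV=\calW$. The same argument shows that $\Q$ is $R$-Diophantine, but
$R\cap\Q$ is now a big ring and Corollary \ref{cor:small} does not apply. According to \cite[Theorem A]{BB1}, $\Z$ is
Diophantine over $\Q$. Granting that result, $\Z$ is Diophantine over $R$ for this infinite $\calV$ as well. Nothing
else in this paper depends on \cite{BB1}.
\end{remark}

\section{\bf Appendix}
For completeness we recall the standard construction of the fields $E_1$ and $E_2$, which is also the one used in
\cite{Sh07}.

\begin{lemma}\label{le:cyclic}
For an odd prime $\ell$ and a finite set $\calS$ of rational primes, there are cyclic extensions $E_1,E_2$ of $\Q$ of
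degree $\ell$ such that every $p\in\calS$ is inert in $E_1$ and splits completely in $E_2$.
\end{lemma}
\begin{proof}
Taking norms to $\Q$ shows that the primes of $\calS$ stay independent modulo $\ell$-th powers in $\Q(\mu_\ell)$. By
Kummer theory, their $\ell$-th roots generate an extension of $\Q(\mu_\ell)$ with group $(\Z/\ell)^{\calS}$. Apply
Chebotarev's theorem to the elements $(1,\ldots,1)$ and $(0,\ldots,0)$. We get primes $r_1,r_2\notin\calS$, congruent
to 1 modulo $\ell$, such that no $p\in\calS$ is an $\ell$-th power modulo $r_1$ and every $p\in\calS$ is one modulo
$r_2$. Let $E_i$ be the subfield of $\Q(\mu_{r_i})$ of degree $\ell$. Its Galois group is $\F_{r_i}^*$ modulo
$\ell$-th powers, and the Frobenius of $p$ is the class of $p$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABHS} L. Alp\"oge, M. Bhargava, W. Ho and A. Shnidman, \emph{Rank stability in quadratic extensions and
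Hilbert's tenth problem for the ring of integers of a number field}, arXiv:2501.18774.
\bibitem{BB1} M. Bhargava and A. Burungale, \emph{A Diophantine definition of $\Z$ in $\Q$}, arXiv:2611.16130.
\bibitem{BB2} M. Bhargava and A. Burungale, \emph{Hilbert's tenth problem over totally real number fields},
arXiv:2612.08971.
\bibitem{Da} M. Davis, \emph{Hilbert's tenth problem is unsolvable}, Amer. Math. Monthly 80 (1973), 233--269.
\bibitem{De} J. Denef, \emph{Diophantine sets over algebraic integer rings. II}, Trans. Amer. Math. Soc. 257 (1980),
227--236.
\bibitem{DL} J. Denef and L. Lipshitz, \emph{Diophantine sets over some rings of algebraic integers}, J. London Math.
Soc. (2) 18 (1978), 385--391.
\bibitem{Di} P. Dittmann, \emph{Irreducibility of polynomials over global fields is diophantine}, Compos. Math. 154
(2018), 761--772.
\bibitem{KP} P. Koymans and C. Pagano, \emph{Hilbert's tenth problem via additive combinatorics}, arXiv:2412.01768.
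\bibitem{MRS} B. Mazur, K. Rubin and A. Shlapentokh, \emph{Existential definability and diophantine stability},
J. Number Theory 254 (2024), 1--64.
\bibitem{Pi} R. S. Pierce, \emph{Associative Algebras}, Graduate Texts in Mathematics 88, Springer, 1982.
\bibitem{Po09} B. Poonen, \emph{Characterizing integers among rational numbers with a universal-existential formula},
Amer. J. Math. 131 (2009), 675--682.
\bibitem{Po25} B. Poonen, \emph{Rank stability makes rings of integers diophantine}, arXiv:2510.19553.
\bibitem{Ro} J. Robinson, \emph{Definability and decision problems in arithmetic}, J. Symbolic Logic 14 (1949),
98--114.
\bibitem{Sh97} A. Shlapentokh, \emph{Diophantine definability over some rings of algebraic numbers with infinite
number of primes allowed in the denominator}, Invent. Math. 129 (1997), 489--507.
\bibitem{Sh00} A. Shlapentokh, \emph{Defining integrality at prime sets of high density in number fields}, Duke Math.
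J. 101 (2000), 117--134.
\bibitem{Sh02} A. Shlapentokh, \emph{Diophantine definability and decidability in large subrings of totally real
number fields and their totally complex extensions of degree 2}, J. Number Theory 95 (2002), 227--252.
\bibitem{Sh07} A. Shlapentokh, \emph{Diophantine definability and decidability in the extensions of degree 2 of
totally real fields}, J. Algebra 313 (2007), 846--896. Statements and numbering are cited from the June 2006
preprint, arXiv:math/0606368.
\bibitem{Sh08} A. Shlapentokh, \emph{Elliptic curves retaining their rank in finite extensions and Hilbert's tenth
problem for rings of algebraic numbers}, Trans. Amer. Math. Soc. 360 (2008), 3541--3555.
\bibitem{Sh09} A. Shlapentokh, \emph{Rings of algebraic numbers in infinite extensions of $\Q$ and elliptic curves
retaining their rank}, Arch. Math. Logic 48 (2009), 77--114; arXiv:0705.4324.
\end{thebibliography}

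\end{document}
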